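\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bG}{\bar\Gamma_{[\lambda]}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\sk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Smooth curvature measures arise by integrating differential forms over
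pieces of the normal cycle of a convex body. Federer's curvature measures
are the best-known examples.

Saienko found an explicit basis of the smooth translation-invariant
$\SO(n)$-covariant curvature measures with values in any irreducible
representation. His proof uses the Lefschetz decomposition, character
formulae, Frobenius reciprocity, the branching rule and expansions of
Young symmetrisers.

We give a short proof which needs none of these. A covariant curvature
measure is encoded by one tensor, read off from polytopes. The first
fundamental theorem of invariant theory and a Gaussian elimination express
this tensor through minors, and a single evaluation of the minors
separates the basis elements. The decomposition of the scalar-valued
smooth curvature measures under $\SO(n)$ is obtained at the same time.
\end{abstract}

\title[A Short Proof of the Characterisation of Curvature Measures]
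{A Short Proof of the Characterisation of Covariant Curvature Measures
in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background}
Let $K\subset\R^n$, $n\geq2$, be a convex body. The pairs $(x,y)$ in which
$y$ is an outer unit normal of $K$ at $x$ form an oriented Lipschitz
submanifold $\nc(K)$ of $S\R^n=\R^n\times S^{n-1}$, the \emph{normal cycle}.
A smooth translation-invariant form $\omega$ on $S\R^n$ of bi-degree
$(k,n-1-k)$, where $0\leq k\leq n-1$, therefore assigns to $K$ the Borel
measure
\[
 \Phi_\omega(K,U):=\int_{\nc(K)\cap(U\times S^{n-1})}\omega,
 \qquad U\subset\R^n .
\]
The maps $\Phi_\omega$ are the \emph{smooth curvature measures} of degree
$k$. We allow complex coefficients and denote their space by
$\Curv^{sm}_k$. Z\"ahle \cite{Zaehle} showed that Federer's curvature
measures \cite{Federer} are of this kind, and Schneider \cite{Schneider}
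characterised the latter axiomatically among motion-invariant ones.

Given a finite-dimensional $\SO(n)$-module $\Gamma$, one may ask more
generally for a description of
\[
 \Curv^{sm,\SO(n)}_{k,\Gamma}:=\{\Phi\in\Curv^{sm}_k\otimes\Gamma:\
 \Phi(gK,gU)=g\,\Phi(K,U)\text{ for all }g\in\SO(n)\}.
\]
Bernig \cite{Bernig} constructed examples with values in
$\Sym^2\ext{q}\R^n$. Hug and Schneider \cite{HSLocal,HSRotation} classified
local valuations with values in symmetric tensors, without assuming
smoothness. Alesker, Bernig and Schuster \cite{ABS} determined the
irreducible modules that occur for valuations. Finally, Saienko
\cite{Saienko} gave a basis of $\Curv^{sm,\SO(n)}_{k,\Gamma}$ for every
irreducible $\Gamma$. See \cite{SW} for recent work towards removing the
smoothness assumption.

To our knowledge, Saienko's proof has so far been the only one. It extends
the method of \cite{ABS}. Curvature measures are identified with primitive
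forms, these are decomposed with two Giambelli formulae, and multiplicities
are counted by Frobenius reciprocity and the branching rule. The basis is
then traced through these isomorphisms. To see that its members do not
vanish, Young symmetrisers are expanded by means of inductively proved
exchange identities, and trace-free parts are examined.

The proof below decomposes no representation and computes no trace-free
part. It has three steps.
\begin{enumerate}
\item The values on polytopes turn a covariant curvature measure into one
tensor. We test this tensor against isotropic vectors, which do not see
traces.
\item The first fundamental theorem for $\OO(n-1)$ lists the possible
tensors, and Gaussian elimination turns their tests into products of minors.
This bounds the dimension from above.
\item On one family of test vectors, Saienko's measures give non-zero
multiples of $1$, $\cos^2\varphi$ and $\cos\varphi\sin\varphi$. Hence the
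bound is attained.
\end{enumerate}
The Young symmetriser enters only through a constant, which is non-zero
because a certain sum of squares is positive.

Several ingredients have precedents. The reduction to polytopes and to
invariants of the stabiliser of a flag is the approach of
\cite{Schneider,HSLocal}, and one of Saienko's families is evaluated on
polytopes in \cite[Proposition~1.3]{Saienko}. Quadratic functions of the
Pl\"ucker vector of a face appear in Wannerer's work \cite{Wannerer}.
Listing invariant forms by the first fundamental theorem is a standard
device, see e.g.\ \cite{ABD}. Minors in isotropic coordinates are the
classical highest weight vectors, and Kotrbat\'y and Wannerer \cite{KW} used
them for valuations. Lemma~\ref{lem:gauss} is an explicit special case of
Pieri's rule, and products of Young symmetrisers such as the one in
Proposition~\ref{prop:young} were studied in general by Raicu \cite{Raicu}.
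We prove both statements directly.

Subsection~\ref{sec:results} states the theorems.
Section~\ref{sec:rep} quotes two textbook theorems of Weyl and carries out
the elimination. Section~\ref{sec:val} makes the reduction to polytopes,
for which we quote the continuity of the normal cycle. Nothing else is
assumed in the proofs, which are completed in Section~\ref{sec:proofs}.

\subsection{Main Results}\label{sec:results}
Throughout, $V=\C^n$ and $\lambda$ is a partition of $d$ with $m\leq n/2$
non-zero parts. We put
\[
 k':=\min(k,n-1-k),\qquad p:=\max(\lambda_1-2,0).
\]
The factors of $V^{\otimes d}$ are indexed by the boxes of the Young diagram
of $\lambda$, column by column. Let $a_\lambda$ be the sum of the
permutations preserving each row and $b_\lambda$ the signed sum of those
preserving each column, both regarded as operators on $V^{\otimes d}$. The
\emph{Young symmetriser} is $\mu_\lambda:=b_\lambda\circ a_\lambda$. With
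$\pi_{\tr}$ the orthogonal projection onto the trace-free tensors, set
\[
 \Gamma_\lambda:=\mu_\lambda(V^{\otimes d}),\qquad
 \bG:=\pi_{\tr}(\Gamma_\lambda).
\]
If $2m<n$, then $\Gamma_{[\lambda]}:=\bG$ is an irreducible $\SO(n)$-module.
If $2m=n$, let $*_1$ be the Hodge operator applied to the first column.
Then $\bG$ is the sum of the two irreducible modules
$\Gamma^\pm_{[\lambda]}:=(1\pm i^m*_1)\bG$, which carry the labels
$(\lambda_1,\dots,\lambda_{m-1},\mp\lambda_m)$ in \cite{Saienko}.

\begin{Thm}[{\cite[Theorem 1.1]{Saienko}}]\label{thm:dec}
The module $\Gamma_{[\lambda]}$, or either of $\Gamma^\pm_{[\lambda]}$,
occurs in $\Curv^{sm}_k$ if and only if
\begin{equation}\label{eq:cond}
 m\leq k'+1,\qquad \lambda_2\leq 2,\qquad
 \lambda_j=1\text{ for at most one }j.
\end{equation}
Its multiplicity is then $1$ if $m=0$, $\lambda_m=1$ or $m=k'+1$. In the
remaining cases it is $2$ if $n>2m+1$ and $3$ if $n=2m+1$.
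\end{Thm}

We next recall Saienko's forms. Write
$dx^{i_1\dots i_q}=dx^{i_1}\wedge\dots\wedge dx^{i_q}$ and
$e_{\otimes i_1\dots i_q}=e_{i_1}\otimes\dots\otimes e_{i_q}$. For
$0\leq q\leq k'$, and in the second line for $n=2k+1$, let
\begin{align*}
 \omega_{k,q}&:=(-1)^{n-1}\sum \sgn\sigma\; y_{\sigma_n}\,
 dx^{i_1\dots i_q\sigma_{q+1}\dots\sigma_k}\wedge
 dy^{\sigma_{k+1}\dots\sigma_{n-1}}\otimes
 e_{\otimes i_1\dots i_q}\otimes e_{\otimes\sigma_1\dots\sigma_q},\\
 \theta_k&:=\sum dx^{i_1\dots i_k}\wedge dy^{j_1\dots j_k}\otimes
 e_{\otimes i_1\dots i_k}\otimes e_{\otimes j_1\dots j_k},
\end{align*}
where $\sigma$ runs over $S_n$ and all other indices run from $1$ to $n$.

Call $q$ \emph{admissible} if the diagram of $\lambda$ contains the top $q$
boxes of the first two columns and has at most one further box in each
column. For $q=0$ this means $m\leq1$. For $q\geq1$ it means
$\lambda=(p+2,2,\dots,2,s)$ with $s\in\{0,1,2\}$ in position $q+1$. Hence
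the set $\QQ$ of admissible $q\leq k'$ is non-empty exactly when
\eqref{eq:cond} holds. In that case
\begin{equation}\label{eq:Q}
 \QQ=\begin{cases}
 \{0\}&\text{if }m=0,\\
 \{m-1,m\}&\text{if }1\leq m\leq k'\text{ and }\lambda_m\geq2,\\
 \{m-1\}&\text{otherwise.}
 \end{cases}
\end{equation}

For $q\in\QQ$, place the two groups of tensor factors of $\omega_{k,q}$ at
the top of the first two columns, place $y$ in every other box, and apply
$\pi_{\tr}\circ\mu_\lambda$. Let $T_q$ be the curvature measure of the
resulting $\bG$-valued form. In the notation of \cite{Saienko},
\[
 T_m=\Phi_{[k,p,m]},\qquad
 T_{m-1}=\begin{cases}\Xi_{[k,p,m-1]}&\text{if }\lambda_m=1,\\
 \Psi_{[k,p,m]}&\text{if }\lambda_m\geq2.\end{cases}
\]
We call the case \emph{exceptional} if $n=2m+1$ and $m\in\QQ$, which forces
$k=m$. The same recipe applied to $\theta_k$ then yields $\Theta_{[k,p]}$.

\begin{Thm}[{\cite[Theorem 1.4]{Saienko}}]\label{thm:basis}
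Suppose that $\lambda$ satisfies \eqref{eq:cond}.
\begin{itemize}
\item If $m=0$, then $\Phi_{[k,0,0]}$ is a basis of
$\Curv^{sm,\SO(n)}_{k,\Gamma_{[\lambda]}}$.
\item If $1\leq m<n/2$, then a basis of this space is
\[
\begin{cases}
 \Xi_{[k,p,m-1]}&\text{if }\lambda_m=1,\\
 \Psi_{[k,p,m]}&\text{if }\lambda_m\geq2,\ m=k'+1,\\
 \Phi_{[k,p,m]},\ \Psi_{[k,p,m]}
   &\text{if }\lambda_m\geq2,\ m\leq k',\ n>2m+1,\\
 \Phi_{[k,p,m]},\ \Psi_{[k,p,m]},\ \Theta_{[k,p]}
   &\text{if }\lambda_m\geq2,\ m\leq k',\ n=2m+1.
\end{cases}
\]
\item If $m=n/2$, then a basis of
$\Curv^{sm,\SO(n)}_{k,\Gamma^\pm_{[\lambda]}}$ is
\[
\begin{cases}
 \Xi_{[k,p,m-1]}\pm i^m*_1\Xi_{[k,p,m-1]}&\text{if }\lambda_m=1,\\
 \Psi_{[k,p,m]}\pm i^m*_1\Psi_{[k,p,m]}&\text{if }\lambda_m\geq2.
\end{cases}
\]
If moreover $m$ is odd, these curvature measures cannot be realised over
$\R$.
\end{itemize}
If \eqref{eq:cond} fails, all these spaces are zero.
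\end{Thm}

The value $p=\lambda_1-2$ in \cite{Saienko} has to be read as $0$ when
$\lambda_1<2$, as we have done. Unless $m=n/2$ is odd, the listed measures
take real values, so they are also a basis of the corresponding real space.

\section{Representation Theory}\label{sec:rep}

We extend the scalar product $\sk{\cdot,\cdot}$ \emph{bilinearly} to
$V^{\otimes d}$, and we realise exterior powers inside tensor powers by
$u_1\wedge\dots\wedge u_j=\sum_{\sigma\in S_j}\sgn\sigma\,
u_{\sigma_1}\otimes\dots\otimes u_{\sigma_j}$. The first of the following
two theorems is already needed to state our results.

\begin{Thm}[Weyl's construction {\cite[\S6.1 and \S19.5]{FH}}]
\label{thm:weyl}
The $\GL(n,\C)$-module $\Gamma_\lambda$ is irreducible. The space $\bG$
consists of its trace-free elements and is an irreducible $\OO(n)$-module.
Under $\SO(n)$ it remains irreducible if $2m<n$, and it splits into two
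non-isomorphic irreducible modules if $2m=n$. Every irreducible
$\SO(n)$-module arises in this way.
\end{Thm}

\begin{Thm}[First fundamental theorem {\cite[Theorem 2.9.A]{Weyl}}]
\label{thm:fft}
Let $W$ be a Euclidean space. Every $\OO(W)$-invariant multilinear function
of vectors in $W$ is a linear combination of products of scalar products in
which each argument occurs exactly once.
\end{Thm}

Given $Z=(z_1,\dots,z_n)\in V^n$, let $Z^\lambda\in V^{\otimes d}$ be the
tensor which has $z_1\wedge\dots\wedge z_j$ in each column of length $j$.
We use the minors
\[
 [u_1\wedge\dots\wedge u_j]:=\det\big(\sk{z_a,u_b}\big)_{a,b=1}^j,
\]
with the value $1$ for $j=0$. Call $Z$ \emph{isotropic} if
$\sk{z_a,z_b}=0$ for all $a,b\leq m$.

\begin{Lemma}\label{lem:test}
\textup{(a)} If $t\in\Gamma_\lambda$ and $\sk{t,Z^\lambda}=0$ for all $Z$,
then $t=0$.

\textup{(b)} If $t\in\bG$ and $\sk{t,Z^\lambda}=0$ for all isotropic $Z$,
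then $t=0$. Moreover, $\sk{\pi_{\tr}t,Z^\lambda}=\sk{t,Z^\lambda}$ for every
$t\in V^{\otimes d}$ and isotropic $Z$.

\textup{(c)} If $2m=n$, then $J:=i^m*_1$ is an involution of $\bG$ with
$gJ=\det(g)Jg$ for $g\in\OO(n)$. Its eigenspaces $\Gamma^\pm_{[\lambda]}$
are the two irreducible summands.
\end{Lemma}

\begin{proof}
Up to a positive factor, $Z^\lambda$ is the image under $\mu_\lambda$ of the
pure tensor with $z_j$ in every box of row $j$. It is non-zero if and only if
$z_1,\dots,z_m$ are independent, and it is trace-free if $Z$ is isotropic.
By irreducibility, the $Z^\lambda$ span $\Gamma_\lambda$, and those with
isotropic $Z$ span $\bG$. Both spaces are closed under complex conjugation,
so the hypotheses of (a) and (b) give $\sk{t,\bar t}=0$ and thus $t=0$. The
last claim of (b) holds because $\pi_{\tr}$ is a symmetric operator fixing
$Z^\lambda$.

In (c), an isotropic $m$-plane is its own orthogonal complement, so the
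$Z^\lambda$ spanning $\bG$ are eigenvectors of $*_1$. The two identities for
$J$ follow from $*^2=(-1)^m$ on $\ext{m}V$ and $g*=\det(g)*g$. Reflections
exchange the two eigenspaces, so both are non-zero.
\end{proof}

For admissible $q$, for $\xi=v_1\wedge\dots\wedge v_q$ and $y\in V$, define
\begin{equation}\label{eq:Delta}
 \Delta_q(\xi,y):=[\xi]^{2-s}\,[\xi\wedge y]^{s}\,[y]^{p},
 \qquad s:=\min(\lambda_{q+1},2).
\end{equation}
In particular, $\Delta_0=[y]^d$. If $q$ is not admissible, put
$\Delta_q:=0$.

\begin{Lemma}\label{lem:gauss}
Let $0\leq q<n$ and $r:=d-2q\geq0$, and let $\rho$ be a linear combination
of permutations of the boxes. There is a constant $c$ such that
\begin{equation}\label{eq:gauss}
 \sk{\rho(\xi\otimes\xi\otimes y^{\otimes r}),Z^\lambda}=c\,\Delta_q(\xi,y)
\end{equation}
for all $\xi=v_1\wedge\dots\wedge v_q$, all $y$ and all $Z$. If $q=m$, then
for all $\xi,\eta\in\ext{m}V$
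\begin{equation}\label{eq:gauss2}
 \sk{\rho(\xi\otimes\eta\otimes y^{\otimes r}),Z^\lambda}=
 \begin{cases}c\,[\xi][\eta][y]^p&\text{if $m$ is admissible,}\\
 0&\text{otherwise.}\end{cases}
\end{equation}
\end{Lemma}

\begin{proof}
The left side of \eqref{eq:gauss} is a polynomial $G$ in the entries of the
matrix with rows $(\sk{z_j,y},\sk{z_j,v_1},\dots,\sk{z_j,v_q})$, and it is
homogeneous of degree $\lambda_j$ in row $j$. To identify $G$ we may take
$z_j=e_j$, so that the matrix is $(y\,|\,v_1|\cdots|\,v_q)$. The following
operations change neither $G$ nor the minors $[y]$, $[\xi]$,
$[\xi\wedge y]$:
\begin{itemize}
\item[(R)] adding a multiple of a row to a later row, since this preserves
each $z_1\wedge\dots\wedge z_j$;
\item[(C)] multiplying $(v_1|\cdots|\,v_q)$ from the right by a matrix of
determinant $1$, since this preserves $\xi$.
\end{itemize}

Assume that the three minors are non-zero. By (R) we achieve $y=[y]e_1$. If
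$q=0$, this gives $G=c[y]^d$, and the row degrees show that $c=0$ unless
$m\leq1$.

Let $q\geq1$. By (C), turn the top $q\times q$ block of
$(v_1|\cdots|\,v_q)$ into $\diag([\xi],1,\dots,1)$. Use rows $2,\dots,q$ to
clear the lower entries of $v_2,\dots,v_q$. The only non-zero entry left in
row $q+1$ belongs to $v_1$, and it equals $-[\xi\wedge y]/[y]$. Use it to
clear the entries below. We arrive at
\[
 y=[y]e_1,\qquad v_1=[\xi]e_1-\frac{[\xi\wedge y]}{[y]}\,e_{q+1},\qquad
 v_j=e_j\quad(2\leq j\leq q).
\]
As $G$ has degree $r$ in $y$ and degree $2$ in $v_1$, there are constants
$c_s$ with
\[
 G=\sum_{s=0}^2c_s\,[\xi]^{2-s}[\xi\wedge y]^s[y]^{r-s}.
\]
The $s$-th summand has row degrees $(r-s+2,2,\dots,2,s,0,\dots)$, with $s$
in position $q+1$. Hence it can be non-zero only if this sequence is
$\lambda$, which happens for at most one $s$. We must then also have
$r\geq s$, because the polynomial $G$ is bounded near the matrix $v_j=e_j$,
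$y=e_{q+1}$, at which $[\xi]=[\xi\wedge y]=1$ and $[y]=0$. So $G\neq0$
implies that $q$ is admissible with $p=r-s$. This proves \eqref{eq:gauss}.

Now let $q=m$. Expand $Z^\lambda$ into pure tensors with factors among
$z_1,\dots,z_m$. A term contributes to \eqref{eq:gauss2} only if the factors
paired with $\xi$ are $z_1,\dots,z_m$ in some order, and likewise for
$\eta$. The left side is therefore $[\xi][\eta]$ times a function of $y$ and
$Z$ alone. Setting $\eta=\xi$ in it and using \eqref{eq:gauss} identifies
this function.
\end{proof}

\section{Valuation Theory and Polytopes}\label{sec:val}

We orient $\nc(K)$ by its bijection $(x,y)\mapsto x+y$ onto the boundary of
the parallel body. We quote one fact about it, see e.g.\ \cite{HSHoelder}:
if $K_j\to K$ in the Hausdorff metric, then
$\int_{\nc(K_j)}\eta\to\int_{\nc(K)}\eta$ for each smooth $(n-1)$-form
$\eta$ on $S\R^n$.

A \emph{flag} is a pair $(y,E)$ of a unit vector $y\in\R^n$ and a
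$k$-dimensional subspace $E\subset y^\perp$. Put
$E':=y^\perp\cap E^\perp$. Choose orthonormal bases $v_1,\dots,v_k$ of $E$
and $w_1,\dots,w_{n-1-k}$ of $E'$ such that $(y,v,w)$ is positively
oriented, and write $\vec E$, $\vec E'$ for their wedge products. Then
$\vec E'=*\vec E$, where $*$ is the Hodge operator of $y^\perp$. The group
$\SO(n)$ acts transitively on these bases, hence on flags.

Let $\omega$ be a translation-invariant $\Gamma$-valued form of bi-degree
$(k,n-1-k)$. Restricted to $y^\perp\times y^\perp\subset T_{(x,y)}S\R^n$, it
is a bilinear map
$\omega_y:\ext{k}y^\perp\times\ext{n-1-k}y^\perp\to\Gamma$. We call
\begin{equation}\label{eq:symbol}
 f(y,E):=\omega_y(\vec E,\vec E')
\end{equation}
the \emph{symbol}. It is a continuous function of the flag and does not
depend on the bases chosen.

\begin{Prop}\label{prop:symbol}
The curvature measure $\Phi_\omega$ and its symbol determine each other.
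\end{Prop}

\begin{proof}
The normal cycle of a polytope $P$ is made up of the products
$F\times\nu(P,F)$, where $F$ is a face and $\nu(P,F)$ its set of outer unit
normals. By bi-degree, only the $k$-faces contribute. With $L(F)$ the linear
space parallel to $F$, we get
\begin{equation}\label{eq:poly}
 \Phi_\omega(P,U)=\sum_{\dim F=k}\vol_k(F\cap U)
 \int_{\nu(P,F)}f(y,L(F))\,dy.
\end{equation}
If $f=0$, then $\Phi_\omega$ vanishes on polytopes. Applying continuity to
the forms $h(x)\omega$ with $h$ smooth, we see that it vanishes on all convex
bodies.

Conversely, let $\Phi_\omega=0$. Take $P=C+D$, where $C$ is a $k$-cube in
$E$ and $D\subset E^\perp$ is a polytope with a vertex at $0$, and let $U$
be the relative interior of $C$. By \eqref{eq:poly}, the integral of
$f(\cdot,E)$ over the unit normals of $D$ at $0$ in $E^\perp$ is zero. This
set can be made an arbitrarily small spherical simplex around any unit
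vector of $E^\perp$, or that vector alone if $k=n-1$. Thus $f=0$.
\end{proof}

The group $\OO(n)$ acts on $\Curv^{sm}_k\otimes\bG$ by
$(g\Phi)(K,U):=g\,\Phi(g^{-1}K,g^{-1}U)$. By \eqref{eq:poly}, the symbol of
$g\Phi$ is $g\,f(g^{-1}y,g^{-1}E)$. Since $\SO(n)$ has index two,
\[
 \CC:=\Curv^{sm,\SO(n)}_{k,\bG}=\CC_1\oplus\CC_{\det},
\]
where $g\in\OO(n)$ acts on the summands by $1$ and $\det g$, respectively.

From now on we fix one flag $(y,E)$ with bases $v,w$ as above. For
$\Phi\in\CC$ with symbol $f$ and for isotropic $Z$, put
\[
 \widehat\Phi(Z):=\sk{f(y,E),Z^\lambda}.
\]
By Lemma~\ref{lem:test}(b), transitivity on flags and
Proposition~\ref{prop:symbol}, \emph{the linear map
$\Phi\mapsto\widehat\Phi$ is injective on $\CC$}.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Decomposition and Basis}
For vectors $u_1,u_2,\dots$ and an index set $I=\{i_1<\dots<i_q\}$, write
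$u_I=u_{i_1}\wedge\dots\wedge u_{i_q}$. We begin with the upper bounds.

\begin{Prop}\label{prop:upper}
One has $\dim\CC_1\leq|\QQ|$. If $2m<n$, then $\dim\CC_{\det}\leq1$ in the
exceptional case and $\CC_{\det}=0$ otherwise.
\end{Prop}

\begin{proof}
Put $W:=y^\perp$ and regard $\OO(W)$ as the stabiliser of $y$ in $\OO(n)$.

\emph{Equivariant bilinear maps.} Let
$\beta:\ext{\ell}W\times\ext{\ell'}W\to V^{\otimes d}$ be bilinear and
$\OO(W)$-equivariant. For $u=u_1\wedge\dots\wedge u_\ell$ and
$u'=u'_1\wedge\dots\wedge u'_{\ell'}$, consider
\[
 \sk{\beta(u,u'),x_1\otimes\dots\otimes x_d}.
\]
Split each $x_a$ along $W\oplus\R y$ and apply Theorem~\ref{thm:fft}. The
$W$-components of $x_a$ and $x_b$ have scalar product
$\sk{x_a,x_b}-\sk{x_a,y}\sk{x_b,y}$. So our function is a linear combination
of products of scalar products in which each $u_a$, $u'_a$, $x_a$ occurs
once, and $y$ is paired only with $x$'s. This identity extends to complex
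$x_a$.

Let $Z$ be isotropic and take all $x_a$ among $z_1,\dots,z_m$. This removes
the products containing some $\sk{x_a,x_b}$. Alternating over the $u$'s and
over the $u'$'s does not change the function, and it removes the products
containing some $\sk{u_a,u_b}$ or $\sk{u'_a,u'_b}$. In each product that
remains, some number $h$ of the $u$'s is paired with $u'$'s, and all other
$u$'s and $u'$'s are paired with $x$'s. Therefore
\begin{equation}\label{eq:fft}
 \sk{\beta(u,u'),Z^\lambda}=\sum_h
 \sk{\rho_h\big(C_h(u,u')\otimes y^{\otimes r_h}\big),Z^\lambda}.
\end{equation}
Here the sum is over those $h\leq\min(\ell,\ell')$ with
$r_h:=d-\ell-\ell'+2h\geq0$, each $\rho_h$ is a fixed linear combination of
permutations, and
\[
 C_h(u,u'):=\sum_{\sigma\in S_\ell,\,\tau\in S_{\ell'}}\sgn\sigma\sgn\tau
 \prod_{a\leq h}\sk{u_{\sigma_a},u'_{\tau_a}}\;
 u_{\sigma_{h+1}}\otimes\dots\otimes u_{\sigma_\ell}\otimes
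 u'_{\tau_{h+1}}\otimes\dots\otimes u'_{\tau_{\ell'}}.
\]

\emph{The space $\CC_1$.} Let $\Phi=\Phi_\omega\in\CC_1$. Let $L$ be one of
$E,E'$ of dimension $k'$, with orthonormal basis $u_1,\dots,u_{k'}$ and
wedge product $u$. Put $\beta(\xi,\eta):=\omega_y(\xi,*\eta)$ if $L=E$, and
$\beta(\xi,\eta):=\omega_y(*^{-1}\xi,\eta)$ otherwise. By \eqref{eq:symbol},
\[
 \beta(gu,gu)=f(y,gE)=g\,f(y,E)\qquad\text{for all }g\in\OO(W).
\]
Replacing $\beta$ by the average of $g^{-1}\beta(g\,\cdot,g\,\cdot)$ over
$\OO(W)$, we may thus assume that $\beta$ is equivariant and
$\beta(u,u)=f(y,E)$. Orthonormality gives
\[
 C_h(u,u)=h!\sum_{|I|=k'-h}u_I\otimes u_I.
\]
By \eqref{eq:fft} and \eqref{eq:gauss}, $\widehat\Phi$ is a linear
combination of the functions $\sum_{|I|=q}\Delta_q(u_I,y)$ with $q\in\QQ$.
Hence $\dim\CC_1\leq|\QQ|$.

\emph{The space $\CC_{\det}$.} Let $\Phi=\Phi_\omega\in\CC_{\det}$. Now
\[
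 \omega_y(g\vec E,g\vec E')=\det(g)\,f(y,gE)=g\,f(y,E)
 \qquad\text{for all }g\in\OO(W).
\]
So the average $\beta$ of $\omega_y$ is equivariant and satisfies
$\beta(\vec E,\vec E')=f(y,E)$. Since $E\perp E'$, only the term $h=0$
survives in \eqref{eq:fft}. Thus $\widehat\Phi=0$ if $r_0<0$, and otherwise
\[
 \widehat\Phi(Z)=
 \sk{\rho_0(\vec E\otimes\vec E'\otimes y^{\otimes r_0}),Z^\lambda}.
\]
The tensor $Z^\lambda$ involves only $m$ vectors, while $\vec E$ and
$\vec E'$ are skew-symmetric. Hence this vanishes unless $k\leq m$ and
$n-1-k\leq m$. If $2m<n$, these inequalities force $n=2m+1$ and $k=m$. Then
\eqref{eq:gauss2} shows that $\widehat\Phi$ is a multiple of
$[\vec E][\vec E'][y]^p$, and that it is zero unless $m\in\QQ$.
\end{proof}

For admissible $q$, let $t_q(\xi,y)$ be the tensor with $\xi$ at the top of
each of the first two columns and with $y$ in all other boxes. By
Lemma~\ref{lem:gauss},
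\begin{equation}\label{eq:const}
 \sk{\mu_\lambda t_q(\xi,y),Z^\lambda}=c_{\lambda,q}\,\Delta_q(\xi,y)
\end{equation}
for some constant $c_{\lambda,q}$. We show in Proposition~\ref{prop:young},
independently of this subsection, that $c_{\lambda,q}\neq0$.

\begin{Prop}\label{prop:lower}
The $T_q$ with $q\in\QQ$, together with $\Theta_{[k,p]}$ in the exceptional
case, are linearly independent elements of $\CC$. The $T_q$ lie in $\CC_1$.
\end{Prop}

\begin{proof}
\emph{Symbols.} The forms $\omega_{k,q}$ and $\theta_k$ are built from the
scalar product and the determinant, so they have the same expression in
every positively oriented orthonormal basis. Use the basis
$(v,w,(-1)^{n-1}y)$. Then $\theta_k$ has the symbol $\vec E\otimes\vec E'$.

A term of $\omega_{k,q}$ contributes to the symbol only if $\sigma_n=n$, if
$\sigma$ preserves $\{1,\dots,k\}$, and if $(i_1,\dots,i_q)$ and
$(\sigma_1,\dots,\sigma_q)$ are orderings of the same set $I$. Its
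coefficient is then the product of the signs of these two orderings. So the
symbol of $\omega_{k,q}$ is
\[
 (k-q)!\,(n-1-k)!\sum_{|I|=q}v_I\otimes v_I .
\]
This computation is valid at every flag, and the result is the same for all
orthonormal bases of $E$, whatever their orientation. Hence $T_q\in\CC_1$,
and similarly $\Theta_{[k,p]}\in\CC$. By Lemma~\ref{lem:test}(b),
\eqref{eq:const} and \eqref{eq:gauss2}, we have up to non-zero constant
factors
\begin{equation}\label{eq:hats}
 \widehat T_q=\sum_{|I|=q}\Delta_q(v_I,y),\qquad
 \widehat\Theta_{[k,p]}=[\vec E]\,[\vec E']\,[y]^p .
\end{equation}

\emph{Evaluation.} If $m=0$, then $\widehat T_0=1$. Let $m\geq1$ and
$\QQ\neq\emptyset$, so that $m-1\leq k'$. As $2m\leq n$, there is a unit
vector $u\in y^\perp$ orthogonal to $v_j$ and $w_j$ for all $j<m$. Put
\[
 z_j:=v_j+iw_j\quad(j<m),\qquad z_m:=y+iu,
\]
and, if $m>1$, afterwards add $z_m$ to $z_1$. This last step does not affect
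minors of size $m$. The resulting $Z$ is isotropic, and
\[
 [y]=1,\qquad [v_1\wedge\dots\wedge v_{m-1}]=1,\qquad
 [v_I\wedge y]=\begin{cases}1&\text{if }I=\{1,\dots,m-1\},\\
 0&\text{for all other $I$ with }|I|=m-1.\end{cases}
\]
For $q=m-1$ the exponent $s$ in \eqref{eq:Delta} is positive, so
\eqref{eq:hats} gives $\widehat T_{m-1}(Z)=1$. This settles the case
$\QQ=\{m-1\}$.

If also $m\in\QQ$, then $m\leq k'$ and we may take
$u=\cos\varphi\;v_m+\sin\varphi\;w_m$. For $|I|=m$, the minor $[v_I]$ equals
$i\cos\varphi$ if $I=\{1,\dots,m\}$ and $0$ otherwise. In the exceptional
case we also have $[\vec E']=i^m\sin\varphi$. Thus \eqref{eq:hats} gives
\[
 \widehat T_{m-1}(Z)=1,\qquad \widehat T_m(Z)=-\cos^2\varphi,\qquad
 \widehat\Theta_{[k,p]}(Z)=i^{m+1}\cos\varphi\sin\varphi .
\]
These functions of $\varphi$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
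If $2m<n$, Propositions \ref{prop:upper} and \ref{prop:lower} show that the
$T_q$ with $q\in\QQ$, together with $\Theta_{[k,p]}$ in the exceptional case,
form a basis of $\CC$. By \eqref{eq:Q}, this is the basis in the theorem, and
it is empty if \eqref{eq:cond} fails.

Let $2m=n$. By Lemma~\ref{lem:test}(c), applying $J$ to the values of a
curvature measure maps $\CC_1$ bijectively onto $\CC_{\det}$. If
\eqref{eq:cond} fails, then $\CC_1=0$ and hence $\CC=0$. Otherwise
$\QQ=\{m-1\}$, because $m>k'$, and $T_{m-1}$ is a basis of $\CC_1$. So the
two measures $T_{m-1}\pm JT_{m-1}$ form a basis of $\CC$. They take values in
$\Gamma^\pm_{[\lambda]}$, respectively, and $\CC$ is the direct sum of the
two spaces $\Curv^{sm,\SO(n)}_{k,\Gamma^\pm_{[\lambda]}}$. This gives the
stated bases.

Finally, if $m=n/2$ is odd, then $J$ is purely imaginary, so complex
conjugation exchanges $\Gamma^+_{[\lambda]}$ and $\Gamma^-_{[\lambda]}$.
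Neither contains a non-zero real tensor. As the two modules are not
isomorphic, neither is the complexification of a real module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The multiplicity of an irreducible module $\Gamma$ in $\Curv^{sm}_k$ is the
dimension of $\Curv^{sm,\SO(n)}_{k,\Gamma^*}$. The module $\bG$ is self-dual
through $\sk{\cdot,\cdot}$. So $\Gamma_{[\lambda]}$ is self-dual if $2m<n$,
and the dual of either of $\Gamma^\pm_{[\lambda]}$ is again one of these two
if $2m=n$. It remains to count the basis elements in
Theorem~\ref{thm:basis}.
\end{proof}

\subsection{Symmetries}
One claim was postponed: the Young symmetriser does not annihilate the
tensors $t_q(\xi,y)$.

\begin{Prop}\label{prop:young}
For admissible $q$, the constant $c_{\lambda,q}$ in \eqref{eq:const} is not
zero.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:test}(a), it suffices to show that $\mu_\lambda t\neq0$
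for $t:=t_q(e_1\wedge\dots\wedge e_q,e_{q+1})$. Let $t_0$ be the basis tensor
with $e_j$ in the first two boxes of row $j$ for $j\leq q$, and with
$e_{q+1}$ in the other boxes. Let $H$ be the group of column permutations
which fix all these other boxes. Then
\[
 t=\sum_{\gamma\in H}\sgn\gamma\;\gamma t_0 .
\]

In each basis tensor occurring in $a_\lambda t$, every row contains $e_{q+1}$
as often as it does in $t_0$. On the other hand, a column of $t_0$ contains
$e_{q+1}$ at most once, and then in its bottom box. A column permutation
$\gamma\notin H$ therefore lowers the sum of the row numbers of the entries
$e_{q+1}$, and so $\sk{a_\lambda t,\gamma t_0}=0$. The operators $a_\lambda$
and $b_\lambda$ are symmetric, and $a_\lambda^2=Na_\lambda$ with
$N=\prod_j\lambda_j!$. Hence
\[
 \sk{\mu_\lambda t,t_0}=\sk{a_\lambda t,b_\lambda t_0}
 =\sk{a_\lambda t,t}=N^{-1}\sk{a_\lambda t,a_\lambda t}.
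\]
The tensor $a_\lambda t$ is real, so we only need to see that it is non-zero.
Every $\gamma\in H$ other than the identity moves some $e_j$ with $j\leq q$
out of row $j$. Thus $\sk{a_\lambda t,t_0}=\sk{a_\lambda t_0,t_0}>0$.
\end{proof}

\end{document}
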